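\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Braid axes, tubes and reducible Dehn surgeries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Lackenby and Meyerhoff \cite{LM} showed that a one-cusped hyperbolic
3-manifold has at most ten exceptional slopes. For knots in $S^3$, one wants
to know which exceptional fillings actually occur. The cabling conjecture of
Gonz\'alez-Acu\~na and Short \cite{GS} predicts that reducible ones never do:
if $r$-surgery on a non-trivial knot $K$ is reducible, then $K$ is a cable
knot and $r$ is the slope of the cabling annulus. Torus knots count as cables.
When this conclusion holds, we call the surgery {\sl standard}.

We do not prove the conjecture, and our results are considerably narrower than
those of \cite{LM}. We give three criteria for a reducible surgery to be
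standard. Every standard surgery meets the first two, so each of these turns
the conjecture into an existence problem. The third does the same for fibred
knots.

Throughout, $K$ is a non-trivial knot in $S^3$ with exterior $M$, the filling
$M(r)$ is reducible, and $K'$ is the core of the surgery solid torus. A
{\sl reducing sphere} is a sphere in $M(r)$ that bounds no ball. Let $q$ be the
least number of points in which a reducing sphere meets $K'$. The intersection
with $M$ of a sphere attaining this number is a {\sl minimal reducing surface}.

Gordon and Luecke proved that some minimal reducing surface is met in at most
$q-2$ points by the boundary of a disc that $K$ crosses, always in the same
direction. Our main result settles the case where this boundary is a braid
axis.

\begin{theorem}\label{thm:braid}
The surgery is standard if and only if $K$ is a closed braid about an unknot
that meets some minimal reducing surface in fewer than $q$ points.
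\end{theorem}

The other two criteria concern $K'$. A {\sl tube of width $w$} is an embedded
copy of $E\times[0,1]$ in $M(r)$, where $E$ is a disc, that meets $K'$ in $w$
arcs of the form $\{{\rm point}\}\times[0,1]$.

\begin{theorem}\label{thm:tube}
Let $\Sigma$ be a reducing sphere that meets a tube of width $w$ in discs
$E\times\{t_i\}$. Suppose that $\Sigma\cap K'$ lies in the tube, and that the
ends of the tube are on opposite sides of $\Sigma$. Then $q\leq w$. In
particular, the surgery is standard if and only if $K'$ is a band sum of two
knots on opposite sides of a reducing sphere.
\end{theorem}

A {\sl ribbon concordance} from $J$ to $K'$ is an annulus in
$M(r)\times[0,1]$, bounded by $J\times\{0\}$ and $K'\times\{1\}$, on which the
height function is Morse and has no interior local maxima.

\begin{theorem}\label{thm:ribbon}
Suppose that $K$ is fibred. The surgery is standard if and only if there is a
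ribbon concordance to $K'$ from a knot that meets a reducing sphere
transversely in two points.
\end{theorem}

Section 2 describes earlier work, and Section 3 collects the results that we
use. Section 4 determines how a minimal reducing surface meets one page of the
open book around a braid axis. Section 5 shows that this pattern cannot survive
as the page turns, which proves Theorem \ref{thm:braid}. Sections 6 and 7 prove
the other two theorems.

\section{Historical survey}

Moser \cite{Mo} and Scharlemann \cite{Sch} established the conjecture for torus
knots and satellite knots, so any counterexample is hyperbolic. The slope $r$ is
an integer \cite{GL1} and is non-zero \cite{Ga}. In particular, every sphere in
$M(r)$ separates.

One line of attack is combinatorial. Gordon and Luecke \cite{GL2} intersect a
reducing surface with a level sphere for a thin position of $K$. They find a
subgraph called a great web (see \cite{Go2}), and this supplies the disc
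mentioned above. Hoffman \cite{Ho} excluded certain cycles from a web, Zufelt
\cite{Zu} restricted its number of vertices, and Grove \cite{Gr} proved the
conjecture for bridge number at most five.

Lemmas \ref{lem:page} and \ref{lem:fold} below adapt facts that are known for
great webs. The first follows \cite[Section 2]{Zu}. The order of the edges that
leave a web is also noted there, and the proof of the second lemma is not our
idea. The new step in Theorem \ref{thm:braid} is to apply these facts to all
pages at once.

The case $w=2$ of Theorem \ref{thm:tube} is closely related to the exclusion of
webs with two vertices in \cite{Zu}, where part of the argument is credited to
Gordon and Luecke. We claim no novelty for that case, or for the use of a curve
encircling a band. Our contribution is the bound for arbitrary width.

A second line of attack uses Floer homology. Greene \cite{Gre} proved the
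conjecture when $M(r)$ is a connected sum of lens spaces, and Hom, Lidman and
Zufelt \cite{HLZ} restricted the reducing slopes of L-space knots. Theorem
\ref{thm:ribbon} combines the work of Daemi, Lidman, Vela-Vick and Wong
\cite{DLVW} on ribbon homology cobordisms with Gordon's group-theoretic method
for ribbon concordance \cite{Go1}.

\section{Terminology and known results}

The integer $q$ is even and positive, since $M$ is irreducible and spheres in
$M(r)$ separate. A minimal reducing surface is incompressible. If $q=2$, it is
an essential annulus with non-meridional boundary, and hence a cabling annulus.
Thus the surgery is standard exactly when $q=2$.

We use the following two theorems in Section 6.

\begin{theorem}[Gabai \cite{Ga}]\label{thm:gabai}
If $0$-surgery on a knot in $S^3$ contains a non-separating sphere, then the
knot is trivial.
\end{theorem}

\begin{theorem}[Scharlemann \cite{Sch}]\label{thm:sch}
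Suppose that a knot in a solid torus does not lie in a ball and has a reducible
surgery. Then it is cabled, and the surgery slope is that of the cabling
annulus.
\end{theorem}

Now suppose that $q\geq4$. Let $Q$ be a minimal reducing surface, and let
$\widehat Q$ be the corresponding sphere. Number the components of $\partial Q$
by $1,\dots,q$ in their order along $\partial M$, reading these numbers modulo
$q$.

Let $D$ be a disc in $S^3$, with boundary in $M$, that is transverse to $Q$ and
that $K$ always crosses in the same direction. Assume that $Q$ meets each
meridian in $D\cap\partial M$ minimally. We form a graph in $D$ as follows.
\begin{enumerate}
\item Its {\sl vertices} are the meridian discs of $K$ in $D$.
\item Its {\sl edges} are the arcs of $D\cap Q$ with both ends on vertices.
\item A {\sl ghost} is an arc of $D\cap Q$ from a vertex to $\partial D$.
\end{enumerate}
Each end on a vertex is labelled by the component of $\partial Q$ containing
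it. As $r$ is an integer, each label appears once at each vertex. The labels
increase in the same sense around every vertex. Since $Q$ separates $M$ and is
orientable, the two labels of an edge have opposite parity.

The {\sl faces} are the regions into which $Q$ cuts $D\cap M$. The arc of a
vertex between the labels $x$ and $x+1$ is an {\sl $(x,x+1)$ corner}. An
{\sl $x$-cycle} is a simple cycle that can be oriented so that each edge has
label $x$ at its tail. A {\sl Scharlemann cycle} is an $x$-cycle of length at
least two that bounds a face. All corners of that face have the same pair of
labels, which we call the labels of the cycle.

\begin{theorem}[Hoffman \cite{Ho}; see also \cite{LOT}]\label{thm:hoffman}
Suppose that an $x$-cycle bounds a subdisc of $D$ that contains no closed curve
of $D\cap Q$ and no face with only one corner. Then it is a Scharlemann cycle.
\end{theorem}

These sources state the result for a subdisc of a properly embedded surface.
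The proofs use only the subdisc bounded by the cycle and the minimality of $q$,
and this is the form in which we apply it.

The next lemma is due to Gordon and Luecke \cite{GL3}. We include a proof
because we need it for cycles in different discs.

\begin{lemma}\label{lem:labels}
The edges of a Scharlemann cycle, together with the two meridian discs of $K'$
that they join, cut $\widehat Q$ into discs. Each of these contains at most
$(q-2)/2$ of the remaining points of $\widehat Q\cap K'$. Two Scharlemann cycles
that bound disjoint faces have the same labels.
\end{lemma}

\begin{proof}
Let the cycle have labels $1,2$ and length $\ell$, and let it bound the face
$\sigma$. Let $H$ be the part of the surgery solid torus between the meridian
discs $1$ and $2$. Suppose that one of the complementary discs $R$ contains $n$
of the remaining points. A regular neighbourhood of
$(\widehat Q-R)\cup H\cup\sigma$ is a punctured lens space of order $\ell$.
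Since $M(r)$ is not a lens space, its boundary is a reducing sphere. This sphere
meets $K'$ in $2(q-2-n)+2$ points, and so $n\leq(q-2)/2$.

Suppose that a second cycle has a different pair of labels. Its edges lie in
one complementary disc $R$ of the first cycle, and the edges of the first lie in
one complementary disc $R'$ of the second. Every point of $\widehat Q\cap K'$
lies in $R$ or $R'$, except the point with a label common to both cycles, if
there is one. So $R$ and $R'$ together contain at least $q-1$ points. This
contradicts the first part.
\end{proof}

\section{The graph in a page}

In this section and the next, suppose that $q\geq4$ and that $K$ is a closed
braid about an unknot $a$ meeting a minimal reducing surface $Q$ in fewer than
$q$ points. Choose $Q$ so that $|a\cap Q|$ is least. As $Q$ separates,
$|a\cap Q|\leq q-2$.

Put $X=M-{\rm int}\,N(a)$ and $F=Q\cap X$. The pages $D_\theta$ of the open book
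with binding $a$ fibre $X$ over the circle.

The surface $F$ is incompressible in $X$. For the boundary of a compressing disc
would bound a disc in $Q$ that meets $a$, and exchanging the two discs would
reduce $|a\cap Q|$. Also, $F$ is connected and is not an annulus, and
$\partial X$ consists of tori. Hence $F$ is boundary-incompressible.

No component of $\partial F$ has the slope of a page. By the
Roussarie--Thurston theorem \cite{Ro}, \cite[Theorem 4]{Th}, we may therefore
isotope $F$ so that $\partial F$ is transverse to the pages and the only
tangencies are finitely many saddles, on distinct pages. We call a page
{\sl regular} if it contains no saddle.

The induced singular foliation of $F$ has no centres. So no curve or arc in a
regular page is inessential in $F$. None is inessential in the punctured page
either, since an innermost one would give a compression or a
boundary-compression of $F$. In particular, no face in a regular page is a disc
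with only one corner and one edge.

\begin{lemma}\label{lem:page}
After a cyclic renumbering of $\partial Q$, the following hold in every regular
page.
\begin{enumerate}
\item The graph is connected, and every component of $D_\theta\cap F$ is an
edge or a ghost.
\item There is exactly one ghost with each label $3,\dots,q$, and there are no
others.
\item There is a Scharlemann cycle with labels $1,2$, and there is no
$x$-cycle for $3\leq x\leq q$.
\end{enumerate}
Moreover, $q\geq6$.
\end{lemma}

\begin{proof}
Call a component $\Lambda$ of the graph {\sl innermost} if no cycle of
$\Lambda$ encloses a vertex of another component. Such a component exists, and
Theorem \ref{thm:hoffman} applies to its cycles.

Suppose that $\Lambda$ has no ghost labelled $x$. Leaving each vertex in turn
by its edge labelled $x$, we eventually trace out an $x$-cycle. This is a
Scharlemann cycle, and $x$ is one of its labels. There are at most $q-2$ ghosts,
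so such an $x$ exists.

Faces in different pages are disjoint. By Lemma \ref{lem:labels}, all the
Scharlemann cycles in all regular pages have the same labels, which we take to
be $1,2$. Consequently every innermost component has a ghost with each of the
labels $3,\dots,q$. These ghosts use all the points of $a\cap Q$.

It follows that there is only one innermost component $\Lambda$. Its ghosts
reach $a$, so it is enclosed neither by a cycle of another component nor by a
closed curve of $D_\theta\cap F$. If there were other components, one of them
would therefore be innermost too. So the graph is connected. Any closed curve
would have to enclose a vertex, so there are none. This proves (1)--(3).

Finally, suppose that $q=4$, and let $v$ be the number of vertices. By Lemma
\ref{lem:labels}, the points $3$ and $4$ of $\widehat Q\cap K'$ lie in different
complementary discs of the Scharlemann cycle. So no edge has labels $3,4$. By
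parity, each of the $v-1$ edges with a label $3$ has $2$ as its other label. The
Scharlemann cycle has at least two further edges with a label $2$. But this
label occurs only $v$ times, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:fold}
Let $3\leq x\leq q-1$. In a regular page, the ghosts labelled $x$ and $x+1$ lie
on the boundary of a common disc face, all of whose corners are $(x,x+1)$
corners.
\end{lemma}

\begin{proof}
Let $u_1$ be the vertex with the ghost labelled $x$, and let $O$ be the face
containing its $(x,x+1)$ corner. Since the graph is connected, $O$ is a disc
whose boundary contains exactly one arc of $\partial D_\theta$.

Follow $\partial O$ away from this ghost, for as long as the corners are
$(x,x+1)$ corners. We pass through distinct vertices $u_1,\dots,u_k$, where the
edge from $u_j$ to $u_{j+1}$ has label $x+1$ at $u_j$ and label $x$ at
$u_{j+1}$. If the end labelled $x+1$ at $u_k$ belongs to a ghost, the lemma is
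proved. So suppose that it belongs to an edge $e$, which arrives at a vertex
$u'$ with a label other than $x$.

The vertex $u'$ is not one of the $u_j$, as there is no $(x+1)$-cycle. Start at
$u'$, and repeatedly leave by the edge labelled $x$. There is no $x$-cycle, and
the only ghost labelled $x$ is at $u_1$. So this path reaches one of
$u_1,\dots,u_k$. Let $u_j$ be the first that it reaches. We obtain an oriented
simple cycle
$$C:\quad u_j\to\cdots\to u_k\to u'\to\cdots\to u_j.$$

The face $O$ meets $\partial D_\theta$, so it lies outside $C$. Thus the corner
at $u_k$ that precedes the outgoing edge is outside $C$. The labels increase in
the same sense around all vertices. Hence, at every vertex of $C$, the corner
that follows the outgoing edge is inside $C$.

At $u_j,\dots,u_k$, the end labelled $x+1$ is on $C$. At the other vertices of
$C$ the outgoing label is $x$, so the end labelled $x+1$ is on or inside $C$.
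Following ends labelled $x+1$ therefore never takes us out of the closed disc
bounded by $C$. This produces an $(x+1)$-cycle, contradicting Lemma
\ref{lem:page}.
\end{proof}

\section{Turning the page}

\begin{proof}[Proof of Theorem \ref{thm:braid}]
Suppose first that the surgery is standard. Then $K$ and its cabling annulus lie
on the boundary of a thin neighbourhood of a knot, which is trivial when $K$ is
a torus knot. Present that knot as a closed braid. Then $K$ is a closed braid
about the same axis, and the axis misses the annulus.

For the converse, we must show that the assumptions of Section 4 lead to a
contradiction. Take a regular page, and let $\beta$ be the component of
$\partial F\cap\partial N(a)$ on which its ghost labelled $4$ ends. The curve
$\beta$ meets each page once.

If no leaf of the foliation of $F$ starting on $\beta$ ran into a saddle, these
leaves would sweep out an annulus that is both open and closed in $F$. But $F$
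is connected and has negative Euler characteristic. So, as we turn the page,
there is a first saddle involving the arc that ends on $\beta$. Until then, this
arc remains the ghost labelled $4$.

Passing the saddle alters the intersection with the page by surgery along an
arc $\delta$ in a single face. One end of $\delta$ lies on the ghost labelled
$4$. Since $q\geq6$, Lemma \ref{lem:fold} describes both faces adjacent to this
ghost. The face containing $\delta$ is therefore a disc $O$ whose corners are
all $(x,x+1)$ corners, where $x=3$ or $x=4$.

If both ends of $\delta$ lie on the ghost labelled $4$, the surgery creates a
closed curve. This contradicts Lemma \ref{lem:page}(1).

Otherwise, the other end lies on an edge of $O$ or on its second ghost. The
surgery divides $O$ into two disc faces. One of them misses
$\partial D_\theta$, and it has at least one corner. If it has exactly one, its
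edge is inessential in the punctured page, which is impossible. If it has more,
its boundary is a Scharlemann cycle with labels $x,x+1$. This contradicts Lemma
\ref{lem:page}(3).

Hence $q=2$, and the surgery is standard.
\end{proof}

The disc provided by Gordon and Luecke need not be a page of an open book
transverse to $K$. This is exactly what separates Theorem \ref{thm:braid} from
the full conjecture.

\section{Tubes}

\begin{proof}[Proof of Theorem \ref{thm:tube}]
Suppose that $\Sigma$ meets the tube in $k$ discs. The ends of the tube are on
opposite sides of $\Sigma$, so the signs of these crossings sum to $\pm1$. In
particular, $k$ is odd. Since $|\Sigma\cap K'|=kw$ is even and positive, we have
$w\geq2$. We may therefore assume that the surgery is not standard.

Choose a smaller disc $E'\subset{\rm int}\,E$ such that $E'\times[0,1]$ still
contains the $w$ strands, away from $\partial E'\times[0,1]$. Set
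$$U=(E-{\rm int}\,E')\times[0,1].$$
Taking the surgery solid torus thin enough, we regard $U$ as a solid torus in
$M\subset S^3$.

\smallskip
\noindent{\sl Claim 1.} The solid torus $U$ is unknotted in $S^3$, and
$\partial E\times\{t\}$ is its preferred longitude.
\smallskip

Let $\Sigma_0$ be $\Sigma$ with the interiors of the discs $E\times\{t_i\}$
removed. This is a planar surface in $M-{\rm int}\,U$. Its boundary consists of
$k$ parallel longitudes of $U$, with algebraic sum $\pm1$. This longitude is
therefore null-homologous in $S^3-{\rm int}\,U$.

After $0$-surgery on the core of $U$, the surface $\Sigma_0$ caps off to a
sphere that meets the new core algebraically once. So the sphere is
non-separating, and Theorem \ref{thm:gabai} proves the claim.

\smallskip
\noindent{\sl Claim 2.} This longitude bounds a disc $\Delta$ in
$M-{\rm int}\,U$.
\smallskip

The knot $K$ lies in the solid torus $V=S^3-{\rm int}\,U$, and $r$-surgery on it
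gives $M(r)-{\rm int}\,U$. This manifold is reducible, because $U$ lies in a
ball in $M(r)$ and $M(r)\neq S^3$. Since the surgery is not standard, Theorem
\ref{thm:sch} shows that $K$ lies in a ball in $V$. A meridian disc of $V$ that
misses this ball is the required $\Delta$.

\smallskip
Let $E_*=E'\times\{1/2\}$. Arrange that $\partial\Delta$ and $\partial E_*$ are
disjoint and that the two discs are transverse. Joining their boundaries by an
annulus in $\partial U$ gives a possibly singular sphere $S$ in $M(r)$.

\smallskip
\noindent{\sl Claim 3.} The sphere $S$ is non-trivial in $\pi_2(M(r))$.
\smallskip

Replace each disc $E\times\{t_i\}$ of $\Sigma$ by the union of $\Delta$ and an
annulus in $U$. The resulting singular sphere lies in $M$, so it is
null-homotopic, as $\pi_2(M)=0$. Each replacement changes the homotopy class by
a translate of $\pm[S]$ under the action of $\pi_1(M(r))$. Thus $[\Sigma]$ lies
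in the submodule generated by $[S]$. By the Poincar\'e conjecture, a reducing
sphere is not null-homotopic. This proves the claim.

\smallskip
It remains to extract an embedded sphere. If $\Delta$ meets $E_*$, take a curve
of intersection that is innermost in $\Delta$. It bounds discs
$\Delta_0\subset\Delta$ and $E_0\subset E_*$. Their union is an embedded sphere
that meets $K'$ in at most $w$ points. If it is a reducing sphere, then
$q\leq w$.

Otherwise it bounds a ball. Replace $E_0$ by $\Delta_0$ in $E_*$, and push the
result slightly off $\Delta_0$. The new disc is embedded and meets $K'$ in at
most $w$ points. It meets $\Delta$ in fewer curves, and the homotopy class of
$S$ is unchanged. Repeating this, we either find a suitable reducing sphere on
the way, or make $S$ embedded. In the latter case, $S$ is a reducing sphere by
Claim 3. Hence $q\leq w$.

If $K'$ is a band sum as in the statement, make the core of the band transverse
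to the sphere and take the band narrow. A neighbourhood of the band is then a
tube of width two, so $q=2$. Conversely, if $q=2$, then $K'$ is such a band sum,
with a band that crosses the sphere once.
\end{proof}

\section{Ribbon concordance}

A homology cobordism $W$ from $Y_0$ to $Y_1$ is {\sl ribbon} if it is obtained
from $Y_0\times[0,1]$ by attaching $1$- and $2$-handles. When the manifolds have
boundary, $W$ is a product along it. We use the following results, with Floer
homology taken over $\mathbb Z/2$.

\begin{theorem}[\cite{Go1}, \cite{DLVW}]\label{thm:dlvw}
Let $W$ be a ribbon integral homology cobordism from $Y_0$ to $Y_1$.
\begin{enumerate}
\item The map $\pi_1(Y_0)\to\pi_1(W)$ is injective, and
$\pi_1(Y_1)\to\pi_1(W)$ is surjective.
\item If the $Y_i$ are closed, then $\widehat{HF}(Y_0)$ injects into
$\widehat{HF}(Y_1)$ in each ${\rm Spin}^c$ structure.
\item If the $Y_i$ are exteriors of knots in $S^3$ and $W$ matches their
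meridians, then $\widehat{HFK}$ of the first knot injects into that of the
second in each Alexander grading.
\end{enumerate}
\end{theorem}

For a knot $L\subset S^3$, let $a_s(L)$ be the rank of $\widehat{HF}$ of a large
positive surgery in the ${\rm Spin}^c$ structure labelled $s$. Let $\nu(L)$ be
the Ozsv\'ath--Szab\'o invariant, and let $\overline L$ be the mirror image. The
surgery formula \cite[Section 9]{OS} gives, for a non-zero integer $r$,
\begin{equation}\label{eq:rank}
{\rm rank}\,\widehat{HF}(S^3_r(L))
=c\bigl(r,\nu(L),\nu(\overline L)\bigr)+\sum_{s\in\mathbb Z}(a_s(L)-1),
\end{equation}
where $c$ depends only on the arguments shown. Together with genus detection, it
also gives
\begin{equation}\label{eq:genus}
g(L)=\max\bigl(\{\nu(L)\}\cup\{s+1:a_s(L)>1\}\bigr).
\end{equation}
The invariant $\nu$ is unchanged by concordance in an integral homology
cobordism \cite{HLL}.

\begin{proof}[Proof of Theorem \ref{thm:ribbon}]
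If the surgery is standard, we may take the product concordance from $K'$ to
itself.

Conversely, suppose that there is a ribbon concordance from $J$ to $K'$, where
$J$ meets a reducing sphere twice. Let $M_0$ be the exterior of $J$, and let $W$
be the exterior of the concordance. Then $W$ is a ribbon integral homology
cobordism from $M_0$ to $M$. It identifies the slopes on their boundaries.
Filling along any slope $\gamma$ gives a ribbon homology cobordism from
$M_0(\gamma)$ to $M(\gamma)$.

Take $\gamma$ to be the meridian of $K$. By Theorem \ref{thm:dlvw}(1),
$M_0(\gamma)$ is simply connected, and hence is $S^3$. So $M_0$ is the exterior
of a knot $K_0\subset S^3$, which is concordant to $K$ in a homology cobordism.
Meridians and preferred longitudes correspond. Moreover, $M_0(r)=M(r)$, and the
core of this filling is $J$. As $J$ meets a reducing sphere twice, $K_0$ is a
cable knot.

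\smallskip
\noindent{\sl Claim 1.} The knots $K_0$ and $K$ have the same genus $g$, and the
Alexander polynomial of $K_0$ has span $2g$.
\smallskip

Applying Theorem \ref{thm:dlvw}(2) to a large surgery gives
$a_s(K_0)\leq a_s(K)$ for all $s$. The knots have the same value of $\nu$, as do
their mirror images. They also have the same $r$-surgery. So (\ref{eq:rank})
forces $a_s(K_0)=a_s(K)$ for all $s$, and (\ref{eq:genus}) shows that their
genera are equal.

Now $\widehat{HFK}(K_0,g)$ is non-zero, and it injects into
$\widehat{HFK}(K,g)$. The latter has rank one, because $K$ is fibred. Hence the
coefficient of $t^g$ in the symmetrised Alexander polynomial of $K_0$ is $\pm1$.
This proves the claim.

\smallskip
\noindent{\sl Claim 2.} The map $\pi_1(M)\to\pi_1(W)$ is an isomorphism.
\smallskip

Tildes denote infinite cyclic covers, and homology has rational coefficients.
The handle chain complex of $(\widetilde W,\widetilde M_0)$ is given by one
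square matrix over $\mathbb Q[t^{\pm1}]$. Its determinant is $\pm1$ at $t=1$, so
$H_2(\widetilde W,\widetilde M_0)=0$. Since $H_2(\widetilde M_0)=0$, it follows
that $H_2(\widetilde W)=0$. It also follows that $H_1(\widetilde M_0)$ injects
into $H_1(\widetilde W)$. By Claim 1, the latter has dimension at least $2g$.

The group $\pi_1(\widetilde M)$ is free of rank $2g$, and it surjects onto
$\pi_1(\widetilde W)$. This surjection is therefore an isomorphism on rational
first homology, and its target has trivial rational second homology. By
Stallings' theorem \cite{St}, its kernel lies in every term of the rational
lower central series. These terms have trivial intersection in a free group. So
the map of commutator subgroups is an isomorphism, which proves the claim.

\smallskip
By Theorem \ref{thm:dlvw}(1) and Claim 2, $\pi_1(M_0)$ embeds in $\pi_1(M)$. As
$K_0$ is a cable knot, its group contains a non-abelian subgroup with
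non-trivial centre. A hyperbolic knot group has no such subgroup. Thus $K$ is
not hyperbolic, and the surgery is standard by \cite{Mo} and \cite{Sch}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DLVW} A. Daemi, T. Lidman, D. S. Vela-Vick and C.-M. M. Wong,
{\sl Ribbon homology cobordisms}, Adv. Math. 408 (2022).

\bibitem{Ga} D. Gabai, {\sl Foliations and the topology of 3-manifolds III},
J. Differential Geom. 26 (1987).

\bibitem{GS} F. Gonz\'alez-Acu\~na and H. Short, {\sl Knot surgery and
primeness}, Math. Proc. Cambridge Philos. Soc. 99 (1986).

\bibitem{Go1} C. McA. Gordon, {\sl Ribbon concordance of knots in the
3-sphere}, Math. Ann. 257 (1981).

\bibitem{Go2} C. McA. Gordon, {\sl Combinatorial methods in Dehn surgery},
Lectures at Knots '96, arXiv:math/9704223.

\bibitem{GL1} C. McA. Gordon and J. Luecke, {\sl Only integral Dehn surgeries
can yield reducible manifolds}, Math. Proc. Cambridge Philos. Soc. 102 (1987).

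\bibitem{GL2} C. McA. Gordon and J. Luecke, {\sl Knots are determined by their
complements}, J. Amer. Math. Soc. 2 (1989).

\bibitem{GL3} C. McA. Gordon and J. Luecke, {\sl Reducible manifolds and Dehn
surgery}, Topology 35 (1996).

\bibitem{Gre} J. E. Greene, {\sl L-space surgeries, genus bounds, and the
cabling conjecture}, J. Differential Geom. 100 (2015).

\bibitem{Gr} C. Grove, {\sl Cabling conjecture for small bridge number},
arXiv:1507.01317.

\bibitem{Ho} J. A. Hoffman, {\sl There are no strict great $x$-cycles after a
reducing or $P^2$ surgery on a knot}, J. Knot Theory Ramifications 7 (1998).

\bibitem{HLL} J. Hom, A. S. Levine and T. Lidman, {\sl Knot concordance in
homology cobordisms}, Duke Math. J. 171 (2022).

\bibitem{HLZ} J. Hom, T. Lidman and N. Zufelt, {\sl Reducible surgeries and
Heegaard Floer homology}, Math. Res. Lett. 22 (2015).

\bibitem{LM} M. Lackenby and R. Meyerhoff, {\sl The maximal number of
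exceptional Dehn surgeries}, Invent. Math. 191 (2013).

\bibitem{LOT} S. Lee, S. Oh and M. Teragaito, {\sl Reducing Dehn fillings and
small surfaces}, Proc. London Math. Soc. 92 (2006), arXiv:math/0303156.

\bibitem{Mo} L. Moser, {\sl Elementary surgery along a torus knot}, Pacific J.
Math. 38 (1971).

\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o, {\sl Knot Floer homology and rational
surgeries}, Algebr. Geom. Topol. 11 (2011).

\bibitem{Ro} R. Roussarie, {\sl Plongements dans les vari\'et\'es feuillet\'ees
et classification de feuilletages sans holonomie}, Publ. Math. IH\'ES 43
(1974).

\bibitem{Sch} M. Scharlemann, {\sl Producing reducible 3-manifolds by surgery
on a knot}, Topology 29 (1990).

\bibitem{St} J. Stallings, {\sl Homology and central series of groups}, J.
Algebra 2 (1965).

\bibitem{Th} W. P. Thurston, {\sl A norm for the homology of 3-manifolds}, Mem.
Amer. Math. Soc. 59 (1986), no. 339.

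\bibitem{Zu} N. Zufelt, {\sl Divisibility of great webs and reducible Dehn
surgery}, arXiv:1410.3442.

\end{thebibliography}
\end{document}
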